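\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Trp}{\mathrm{Trp}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}

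\begin{document}

\title[Rational points of Cohen--Macaulay models]{Rational points over finite fields for Cohen--Macaulay models of varieties of Hodge type $\geq 1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a proper flat scheme $X$ over a discrete valuation ring of mixed characteristic with finite residue field $k$. Suppose that the generic fibre is geometrically connected and that its structure sheaf has no higher cohomology. Berthelot, Esnault and R\"ulling proved that $|X(k')|\equiv 1$ mod $|k'|$ for all finite extensions $k'/k$ when $X$ is regular. We prove this when $X$ is Cohen--Macaulay and regular at all but finitely many points of the special fibre, with no further condition on the singularities. The congruence follows from an inequality valid for every proper flat scheme, which bounds the Witt vector cohomology of the special fibre by the coherent cohomology of the generic fibre and the local cohomology along the singular locus. Examples show that the congruence can fail for a complete intersection model which is singular along a curve, and for a model with one singular point whose depth is one less than its dimension.
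\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and preliminary reductions}

Throughout, $R$ is a discrete valuation ring with uniformizer $\varpi$. Its fraction field $K$ has characteristic $0$, and its residue field $k$ is perfect of characteristic $p>0$. Our purpose is to establish the following congruence.

\begin{thm}\label{Main}
Suppose that $k$ is finite. Let $X$ be a proper flat $R$-scheme, and assume that:
\begin{itemize}
\item[a)] $X$ is Cohen--Macaulay, and is regular at all but finitely many points of $X_k$;
\item[b)] the generic fibre $X_K$ is geometrically connected;
\item[c)] the groups $H^q(X_K,\sO_{X_K})$ vanish for $q\geq 1$.
\end{itemize}
Then $|X(k')|\equiv 1 \bmod |k'|$ for every finite extension $k'$ of $k$.
\end{thm}

For regular $X$ this is the main theorem of Berthelot, Esnault and R\"ulling \cite[Th.~1.1]{BER}. Here the singular points are not assumed to be rational or to admit a resolution, and $X_K$ may itself be singular. Condition a) holds for instance when $X_k$ is Cohen--Macaulay with isolated singularities, whatever the total space may be.

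The theorem of \cite{BER} is the Hodge theoretic counterpart of a theorem of Esnault \cite{Es}, who assumed a coniveau condition on the generic fibre of a regular model. Under that condition, Esnault and Xu \cite{EX} showed that an arbitrary projective model still has a rational point, but that the congruence can fail without regularity. For varieties over a finite field, congruences in the presence of singularities were obtained from hypotheses on Chow groups by Blickle and Esnault \cite{BE} and by Chatzistamatiou and R\"ulling \cite{CR}, who require the singularities to be Witt-rational.

Ertl \cite{Er} has given another approach to the vanishing theorem of \cite{BER}, based on the $h$-topology. The arXiv version of that paper announces the vanishing for reduced, proper and flat schemes whose generic fibre has Du Bois singularities. Some hypothesis along the special fibre is nevertheless indispensable, even for $X$ normal and $X_K$ smooth: see section \ref{Examples}, and compare \cite{EX}. We do not use \cite{Er}.

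\subsection{}\label{Zeta}
Put $W=W(k)$ and $K_0=W[1/p]$. If $D$ is an $F$-isocrystal over $k$ with slopes $\lambda_1,\ldots,\lambda_{\dim D}$, we set
\[ \nu(D)=\sum_{\lambda_j<1}(1-\lambda_j). \]
This number is additive in short exact sequences. For a proper $k$-scheme $Z$, the space $H^q(Z,W\sO_{Z,\Q})$ is the slope $<1$ part of the rigid cohomology of $Z$, and its slopes lie in $[0,1[$ \cite[Th.~1.1, Prop.~2.10]{BBE}. In particular it vanishes if and only if its invariant $\nu$ does. When $|k|=p^a$, the slope $<1$ factor of the zeta function of $Z$ is
\begin{equation}\label{zeta}
\prod_q\det\bigl(1-tF^a\mid H^q(Z,W\sO_{Z,\Q})\bigr)^{(-1)^{q+1}},
\end{equation}
and the congruences $|Z(k')|\equiv 1 \bmod |k'|$ hold for all $k'$ exactly when this factor is $1/(1-t)$ \cite[Cor.~1.3, Prop.~6.3]{BBE}. We deduce Theorem \ref{Main} from the next result, in which there is no hypothesis on the singularities or on the generic fibre.

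\begin{thm}\label{Ineq}
Let $X$ be any proper flat $R$-scheme. Let $\Sigma\subset X_k$ be a closed subset containing all the points of $X_k$ at which $X$ is not regular. Then, for every $q\geq 0$,
\begin{equation}\label{ineq}
\nu\bigl(H^q(X_k,W\sO_{X_k,\Q})\bigr)\ \leq\ \dim_K H^q(X_K,\sO_{X_K})+\dim_k H^q_\Sigma(X,\sO_X)[\varpi].
\end{equation}
\end{thm}

Here $M[\varpi]$ is the kernel of $\varpi$ on $M$, and the last term is allowed to be infinite. Replacing $R$ by its completion changes neither the three terms of \eqref{ineq} nor the completed local rings of $X$ at the points of $X_k$. This reduces the theorem to the case of a complete ring. It also shows that the non-regular points of $X$ in $X_k$ form a closed set, which may be taken as $\Sigma$. The group $H^q_\Sigma(X,\sO_X)$ vanishes when $\sO_X$ has depth $\geq q+1$ at all points of $\Sigma$ \cite[Exp.~III]{SGA2}. We therefore obtain the following extension of \cite[Th.~1.3]{BER}.

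\begin{cor}\label{Serre}
Let $X$ be a proper flat $R$-scheme such that $\depth\sO_{X,x}\geq q+1$ at each point $x\in X_k$ where $X$ is not regular. This holds in particular if $X$ satisfies Serre's conditions $(R_q)$ and $(S_{q+1})$. Then
\[ \nu\bigl(H^q(X_k,W\sO_{X_k,\Q})\bigr)\leq \dim_K H^q(X_K,\sO_{X_K}). \]
In particular, $H^q(X_K,\sO_{X_K})=0$ implies $H^q(X_k,W\sO_{X_k,\Q})=0$.
\end{cor}

\noindent\textit{Proof of Theorem \ref{Main}, assuming Theorem \ref{Ineq}.}
The ring $A=H^0(X,\sO_X)$ is finite and flat over $R$. By b) we have $(A\otimes K)_{\mathrm{red}}=K$, hence $A_{\mathrm{red}}=R$. Zariski's connectedness theorem shows that $X_k$ is geometrically connected. Since $W\sO_\Q$ is insensitive to nilpotents \cite[Prop.~2.1]{BBE} and $k$ is perfect, we get $H^0(X_k,W\sO_{X_k,\Q})=K_0$.

The scheme $X_k$ is connected and Cohen--Macaulay, so it is equidimensional, say of dimension $d$. The non-regular points of $X$ in $X_k$ form a finite closed set. They are thus closed points, and $\sO_X$ has depth $d+1$ at each of them. Corollary \ref{Serre} gives $H^q(X_k,W\sO_{X_k,\Q})=0$ for $1\leq q\leq d$, and these groups vanish for $q>d$ by dimension. The product \eqref{zeta} for $X_k$ is therefore $1/(1-t)$. \hfill$\Box$

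\subsection{}\label{Strategy}
For semi-stable $X$, inequality \eqref{ineq} expresses that the Newton polygon of log crystalline cohomology lies above its Hodge polygon; see \cite[Th.~2.1]{BER} and \cite{Wu}. As in \cite{BER}, we apply this to a simplicial scheme $Y_\bullet\to X$ built from semi-stable alterations. It remains to control the classes on $X_k$ which vanish on $Y_{\bullet k}$.

For regular $X$, the trace morphism of \cite{BER} shows that such classes are torsion. For singular $X$ one could restrict them to the regular locus. This restriction is known to be injective in degree $q$ if $X_k$ has depth $\geq q+1$ along $\Sigma$, that is, if $X$ has depth $\geq q+2$. (See \cite{Ba,BBP} for depth conditions on Witt sheaves in characteristic $p$.) But for $q=\dim X_k$ this condition forces $\Sigma=\emptyset$, so it gives no new congruence. One has to use the depth of the total space, as one does in characteristic $0$ for the higher direct images of the structure sheaf of a resolution \cite{Ko}. We achieve this by lifting the classes to the Witt vectors of the mixed characteristic sheaf $\sO_X$ itself.

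For a flat $R$-scheme $T$, write $\sW_n=W_n(\sO_T/p)$. This is a quotient of $W_n\sO_T$, supported on $T_k$.

\begin{thm}\label{Lift}
Assume that $R$ is complete, and let $X$, $\Sigma$ and $q$ be as in Theorem \ref{Ineq}. Let $Y_\bullet\to X$ be an augmented simplicial scheme such that:
\begin{itemize}
\item[a)] each $Y_l$ is regular, and is projective and flat over $R$;
\item[b)] $Y_{\bullet K}\to X_K$ is a proper hypercovering;
\item[c)] $Y_0$ is the disjoint union of one alteration of each irreducible component of $X_{\mathrm{red}}$.
\end{itemize}
There is an integer $N\geq 1$ such that, for all $n\geq 1$,
\[ N\cdot\Ker\bigl(H^q(X,\sW_n)\to H^q(Y_\bullet,\sW_n)\bigr)\ \subset\
\mathrm{Im}\bigl(H^q_\Sigma(X,W_n\sO_X)\to H^q(X,\sW_n)\bigr). \]
\end{thm}

\subsection{}
Section \ref{Hodge} derives Theorem \ref{Ineq} from Theorem \ref{Lift} by comparing lengths as $n\to\infty$. In section \ref{Ghost} we see that the obstruction to lifting a class from $\sW_n$ to $W_n\sO$ is governed by its ghost components. We then show that ghost components in the cohomology of $X$ relative to $Y_\bullet$ are killed by a fixed power of $p$. Section \ref{Trace} extracts from \cite{BER} the compatibility of the trace morphisms with ghost components, and section \ref{ProofLift} combines these facts to prove Theorem \ref{Lift}.

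Section \ref{Examples} shows that the hypotheses are sharp. For every $p$ and every relative dimension $d\geq 2$, the congruence fails for a local complete intersection model which is regular outside a projective line, and whose special fibre is normal if $d\geq 3$. It also fails for a model with a single singular point of depth $d$, for which \eqref{ineq} is an equality. Thus neither $(R_q)$ nor $(S_{q+1})$ can be lowered in Corollary \ref{Serre}, for any $q\geq 2$. Regularity outside $\Sigma$ can be replaced by the existence of a rational resolution (Remark \ref{Rational}). We do not know whether pseudo-rationality outside $\Sigma$ would suffice.

\medskip
\noindent\textbf{General conventions.}
Schemes are separated, and cohomology is taken in the Zariski topology. A projective morphism is one which factors through a closed immersion into a projective space over its target. In sections \ref{Hodge} to \ref{ProofLift} the ring $R$ is complete, hence finite over $W$, and $X$ is a proper flat $R$-scheme.

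\section{Hypercoverings and $p$-adic Hodge theory}\label{Hodge}

We first bound the part of the Witt vector cohomology of $X_k$ which survives on $Y_{\bullet k}$. This is an adaptation of \cite[\S 2]{BER}, the difference being that we need a hypercovering of $X_K$ itself rather than of a scalar extension.

Call an $R$-scheme \emph{piecewise semi-stable} if it is a finite disjoint union of integral schemes $T$, where $R_T=\Gamma(T,\sO_T)$ is the ring of integers of a finite extension of $K$ and $T$ is projective and strictly semi-stable over $R_T$. Such a scheme is regular, and is projective and flat over $R$.

\begin{lem}\label{Exist}
There is a split simplicial scheme $Y_\bullet\to X$, with piecewise semi-stable terms, which satisfies conditions {\rm a)--c)} of Theorem \ref{Lift}.
\end{lem}

\begin{proof}
Let $Z$ be a proper $R$-scheme. Apply de Jong's theorem \cite[Th.~6.5]{dJ} to each irreducible component of $Z_{\mathrm{red}}$ which dominates $\Spec R$. This gives a piecewise semi-stable scheme $Z^\dagger$ and a morphism $Z^\dagger\to Z$ which is surjective on generic fibres. Put $Y_0=X^\dagger$. Given $Y_{\leq l-1}$, take $Z=(\mathrm{cosk}^X_{l-1}Y_{\leq l-1})_l$, and use $Z^\dagger$ as the non-degenerate part of $Y_l$ in the construction of \cite[6.2.5]{De}.
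\end{proof}

\begin{lem}\label{DB}
For $Y_\bullet$ as in Theorem \ref{Lift}, the map $H^q(X_K,\sO)\to H^q(Y_{\bullet K},\sO)$ is surjective for all $q$.
\end{lem}

\begin{proof}
This is well known. The generic fibres descend to a countable subfield of $K$, so we may suppose that the ground field is $\C$. The $Y_{l,K}$ are smooth and projective, and the Hodge spectral sequence of $Y_{\bullet K}$ degenerates \cite[8.1, 8.2]{De}. Hence $H^q(X_K(\C),\C)=H^q(Y_{\bullet K}(\C),\C)\to H^q(Y_{\bullet K},\sO)$ is onto. This map factors through $H^q(X_K,\sO)$.
\end{proof}

\begin{prop}\label{Newton}
For $Y_\bullet$ as in Lemma \ref{Exist}, we have
\[ \nu\bigl(H^q(Y_{\bullet k},W\sO_\Q)\bigr)\leq\dim_K H^q(X_K,\sO_{X_K}). \]
\end{prop}

\begin{proof}
Truncate $Y_\bullet$ at a level $m>q$. This does not change cohomology in degree $q$. Choose a finite Galois extension $K'/K$, with ring of integers $R'$ and residue field $k'$, into which the rings $R_T$ of all components $T$ of $Y_0,\ldots,Y_m$ embed. For such a component put
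\[ T'=\coprod_{\sigma:R_T\to R'}T\otimes_{R_T,\sigma}R', \]
where $\sigma$ runs over the $R$-embeddings. We give $T$, $\Spec R_T$ and $\Spec R'$ the log structures of their special fibres, and form the base changes as log schemes. An $R$-morphism $T_1\to T_2$ induces a map $R_{T_2}\to R_{T_1}$ and respects these log structures. So $T\mapsto T'$ is a functor. We obtain a split $m$-truncated simplicial log scheme $Y'_\bullet$ over $R'$, with generic fibre $Y_{\bullet K}\otimes_KK'$, whose terms are disjoint unions of pull-backs of projective semi-stable schemes.

For such an object, let $D$ be the rational log crystalline cohomology of the special fibre in degree $q$. The following two facts are established in \cite[Prop.~2.7 and 2.12]{BER}, the second one being Tsuji's theorem \cite[Th.~7.1.1]{Ts}. Neither involves the augmentation.
\begin{itemize}
\item[(i)] The slope $<1$ part of $D$ is $H^q(Y'_{\bullet k'},W\sO_\Q)$.
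\item[(ii)] With the Hodge filtration of $D\otimes K'\simeq H^q_{\dR}(Y'_{\bullet K'})$, the filtered $(\varphi,N)$-module $D$ is weakly admissible. Its Newton polygon therefore lies above its Hodge polygon.
\end{itemize}
Let $t$ be the number of Newton slopes $<1$, and let $h$ be the multiplicity of the Hodge slope $0$. Comparing the two polygons at abscissa $t$ gives $\sum_{\lambda_j<1}\lambda_j\geq t-h$, that is, $\nu(D)\leq h$. Moreover
\[ h\leq\dim_{K'}H^q(Y'_{\bullet K'},\sO)=\dim_KH^q(Y_{\bullet K},\sO)\leq\dim_KH^q(X_K,\sO) \]
by Lemma \ref{DB}.

It remains to compare the special fibres. Let $k_T$ be the residue field of $R_T$. Up to nilpotents, $T_k\otimes_kk'$ is the disjoint union of the schemes $T\otimes_{R_T,\bar\sigma}k'$, indexed by the $k$-embeddings $\bar\sigma:k_T\to k'$. The scheme $T'_{k'}$ contains one copy of $T\otimes_{R_T,\bar\sigma}k'$ for each $\sigma$ lifting $\bar\sigma$. Such lifts exist, and the inertia group $I$ of $K'/K$ permutes them transitively. Consequently, for the morphism $u:Y'_{\bullet k'}\to Y_{\bullet k}\otimes_kk'$, the functor $u_*$ is exact and $W\sO_\Q=(u_*W\sO_\Q)^I$. Hence
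\[ H^q(Y_{\bullet k},W\sO_\Q)\otimes_WW(k')=H^q(Y_{\bullet k}\otimes_kk',W\sO_\Q) \]
is a direct summand of the $F$-isocrystal $H^q(Y'_{\bullet k'},W\sO_\Q)$. By (i), its invariant $\nu$ is at most $\nu(D)$.
\end{proof}

The next two lemmas turn Theorem \ref{Lift} into a bound for slopes.

\begin{lem}\label{Growth}
Let $Z$ be a proper $k$-scheme, and put $H=H^q(Z,W\sO_Z)$. Let $\Lambda\subset H$ be a $W$-submodule such that $D=\Lambda\otimes\Q$ is a sub-isocrystal of $H\otimes\Q$. If, for all $n$, the image of $\Lambda$ in $H^q(Z,W_n\sO_Z)$ has length at most $ns$, then $\nu(D)\leq s$.
\end{lem}

\begin{proof}
The torsion of $H$ is killed by some $p^c$ (see \cite[Prop.~2.10]{BBE} and its proof). The image $L$ of $H$ in $H\otimes\Q$ is thus isomorphic to $p^cH\subset\varprojlim_nH^q(Z,W_n\sO_Z)$. So $L$ contains no $K_0$-line, and it is a lattice because $W$ is complete.

The operator $V=pF^{-1}$ preserves $L$, and is bijective on $H\otimes\Q$ and on $D$. Put $L_D=L\cap D$. Then $V^nL\cap D=V^nL_D$, and $L_D/V^nL_D$ has length $n\nu(D)$, since all slopes of $D$ are $<1$. The image $\bar\Lambda$ of $\Lambda$ in $L_D$ has finite colength.

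The kernel of $H\to H^q(Z,W_n\sO_Z)$ is $V^nH$. Hence the image of $\Lambda$ in $H^q(Z,W_n\sO_Z)$ maps onto the image of $\bar\Lambda$ in $L_D/V^nL_D$. This gives
\[ ns\geq n\nu(D)-\length(L_D/\bar\Lambda). \]
Divide by $n$ and let $n\to\infty$.
\end{proof}

\begin{lem}\label{Length}
Let $\Sigma\subset X_k$ be closed, and suppose that $s=\dim_kH^q_\Sigma(X,\sO_X)[\varpi]$ is finite. The image $I_n$ of $H^q_\Sigma(X,W_n\sO_X)\to H^q(X_k,W_n\sO_{X_k})$ is a $W$-module of length at most $ns$.
\end{lem}

\begin{proof}
The $R$-module $H^q_\Sigma(X,\sO_X)$ is torsion, because $\Sigma\subset X_k$. Any submodule $M$ of it satisfies $\dim_kM/\varpi M\leq s$. Indeed, $t$ elements of $M$ which are independent modulo $\varpi M$ generate a module $M'$ of finite length, and $t=\dim_kM'/\varpi M'=\dim_kM'[\varpi]\leq s$.

The map of the statement is linear with respect to the surjection $W_n(R)\to W_n(k)$, so $I_n$ is a $W$-module. Put $I_0=0$. We have an exact sequence
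\[ H^q_\Sigma(X,W_{n-1}\sO_X)\xrightarrow{\ V\ }H^q_\Sigma(X,W_n\sO_X)\lra H^q_\Sigma(X,\sO_X). \]
Let $M$ be the image of the second map; it is an $R$-submodule. Then $I_n/VI_{n-1}$ is a quotient of $M$ as a $W_n(R)$-module. It is killed by the Teichm\"uller representative $[\varpi]$, so it is a quotient of $M/\varpi M$ and has length $\leq s$. As $k$ is perfect, $\length VI_{n-1}\leq\length I_{n-1}$. The lemma follows by induction on $n$.
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{Ineq}, assuming Theorem \ref{Lift}.}
We may assume that $R$ is complete and that $s=\dim_kH^q_\Sigma(X,\sO_X)[\varpi]$ is finite. Choose $Y_\bullet$ by Lemma \ref{Exist}, and put
\[ D=\Ker\bigl(H^q(X_k,W\sO_\Q)\to H^q(Y_{\bullet k},W\sO_\Q)\bigr). \]
By Proposition \ref{Newton} and the additivity of $\nu$, it suffices to show that $\nu(D)\leq s$.

The reductions modulo $p$ of $X$ and of the $Y_l$ are proper $k$-schemes, and they are nilpotent thickenings of the special fibres. Let
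\[ \Lambda_0=\Ker\bigl(H^q(X,W(\sO/p))\to H^q(Y_\bullet,W(\sO/p))\bigr). \]
Let $N$ be given by Theorem \ref{Lift}, and let $\Lambda$ be the image of $N\Lambda_0$ in $H^q(X_k,W\sO_{X_k})$. Invariance under nilpotent thickenings \cite[Prop.~2.1]{BBE} gives $\Lambda\otimes\Q=D$. By Theorem \ref{Lift}, the image of $\Lambda$ in $H^q(X_k,W_n\sO_{X_k})$ is contained in $I_n$. Lemmas \ref{Length} and \ref{Growth} now give $\nu(D)\leq s$. \hfill$\Box$

\section{Ghost components and derived de Rham cohomology}\label{Ghost}

\subsection{}\label{Defg}
Let $w_j(a_0,\ldots,a_j)=\sum_{l\leq j}p^la_l^{p^{j-l}}$ be the $j$-th ghost polynomial. Its value modulo $p^{j+1}$ depends only on the $a_l$ modulo $p$. On a flat $R$-scheme $T$, it therefore induces for $j<n$ a ring homomorphism $\bar w_j:\sW_n\to\sO_T/p^{j+1}$.

Let $F$ be the endomorphism of $\sW_n$ which raises each component to the $p$-th power. For $1\leq i\leq n$ we put
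\begin{equation}\label{defg}
g_i=\bar w_{i-1}\circ F:\ \sW_n\lra\sO_T/p^i,\qquad
(a_0,\ldots,a_{n-1})\longmapsto\sum_{l<i}p^l\,\tilde a_l^{\,p^{i-l}},
\end{equation}
where the $\tilde a_l$ are arbitrary lifts. Thus $g_i$ is the restriction $\sW_n\to\sW_i$ followed by the map denoted $\widetilde F^i$ in \cite[Prop.~8.4]{BER}.

\begin{lem}\label{Obstruction}
Let $T$ be a flat $R$-scheme, $\Sigma\subset T$ a closed subset, and $\zeta\in H^q_\Sigma(T,\sW_n)$. Suppose that $g_i(\zeta)=0$ in $H^q_\Sigma(T,\sO_T/p^i)$ for $1\leq i\leq n$. Then $p\zeta$ lifts to $H^q_\Sigma(T,W_n\sO_T)$.
\end{lem}

\begin{proof}
Consider the sequence of abelian sheaves
\begin{equation}\label{square}
0\lra W_n\sO_T\lra\sW_n\oplus\sO_T^{\,n}\lra\bigoplus_{j=0}^{n-1}\sO_T/p^{j+1}\lra 0.
\end{equation}
The first map is given by reduction modulo $p$ and by $w_0,\ldots,w_{n-1}$. The second one sends $(a,(b_j))$ to $(\bar w_j(a)-b_j)_j$. Its exactness is a form of Zink's logarithmic coordinates for the divided power ideal $(p)$ \cite[1.4]{Zi}, and we check it directly.

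The first map is injective because $\sO_T$ has no $p$-torsion. The second one is clearly surjective, and the composition is zero. Let $(a,(b_j))$ be a germ in the kernel of the second map. Suppose that we have found lifts $\tilde a_0,\ldots,\tilde a_{j-1}$ of $a_0,\ldots,a_{j-1}$ with ghost components $b_0,\ldots,b_{j-1}$, and let $a'$ be any lift of $a_j$. Then $b_j-w_j(\tilde a_0,\ldots,\tilde a_{j-1},a')=p^{j+1}t$ for some $t$, and the lift $\tilde a_j=a'+pt$ gives the ghost component $b_j$. This proves exactness.

By hypothesis, $(F\zeta,0)$ maps to zero under the second map. So $F\zeta$ lifts to $H^q_\Sigma(T,W_n\sO_T)$. The truncated Verschiebung $V(a_0,\ldots,a_{n-1})=(0,a_0,\ldots,a_{n-2})$ acts compatibly on $W_n\sO_T$ and $\sW_n$, and $VF=p$ on $\sW_n$. Hence $p\zeta=VF\zeta$ lifts too.
\end{proof}

\subsection{}
Let $\sF$ be a sheaf, or a complex of sheaves, defined functorially on flat $R$-schemes. If $T'\to T$ is a morphism, where $T'$ may be simplicial, we put
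\[ \RR\Gamma(T,T';\sF)=\mathrm{Cone}\bigl(\RR\Gamma(T,\sF)\to\RR\Gamma(T',\sF)\bigr)[-1], \]
and we denote its cohomology by $H^q(T,T';\sF)$. The cone is formed with resolutions on the diagram $T'\to T$. It is thus functorial in $\sF$ and in the diagram.

\begin{prop}\label{Bounded}
Let $Y_\bullet\to X$ be as in Theorem \ref{Lift}, and fix $q$. There is an integer $a$ such that, for all $n\geq i\geq 1$, the image of
\[ g_i:H^q(X,Y_\bullet;\sW_n)\lra H^q(X,Y_\bullet;\sO/p^i) \]
is killed by $p^a$.
\end{prop}

\begin{proof}
We factor $g_i$ through Illusie's derived de Rham complex \cite[VIII]{Il}. For a flat $R$-scheme $T$ of finite type, let $\sP_\bullet\to\sO_T$ be the standard simplicial resolution by sheaves of polynomial $R$-algebras. For $m\geq 1$, let $\dR^m$ be the total complex of $\Omega^{<m}_{\sP_\bullet/R}$. This is a complex of flat $R$-modules, functorial in $T$. It has a finite filtration with graded pieces $\mathbb{L}\Lambda^jL_{T/R}[-j]$, $0\leq j<m$, whose cohomology sheaves are coherent. In particular $\dR^1\simeq\sO_T$.

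Formula \eqref{defg} shows that $g_i:W_n(\sP_l/p)\to\sP_l/p^i$ takes its values in the kernel of $d:\sP_l/p^i\to\Omega^1_{\sP_l/R}/p^i$. (This is the observation behind \cite[III, 1.5]{IR} and \cite[Prop.~8.4]{BER}.) It therefore defines a morphism of complexes $W_n(\sP_\bullet/p)\to\dR^m/p^i$. Since $T$ is flat, $\sP_\bullet/p$ is a resolution of $\sO_T/p$. The filtration by powers of $V$ then shows that $W_n(\sP_\bullet/p)$ is a resolution of $\sW_n$. Put $C_m=\RR\Gamma(X,Y_\bullet;\dR^m)$. We conclude that, for every $m$, the map of the statement factors as
\begin{equation}\label{factor}
H^q(X,Y_\bullet;\sW_n)\lra H^q(C_m\otimes^{\mathbb L}\Z/p^i)\lra H^q(C_1\otimes^{\mathbb L}\Z/p^i).
\end{equation}

The $R$-modules $H^j(C_m)$ are finitely generated, and $C_m\otimes K$ is the analogous complex for the generic fibres. For the term coming from $X$, this holds because $X$ is proper and has finite cohomological dimension. Each $Y_l$ is proper and regular, hence a local complete intersection over $R$. So $\dR^m$ has no cohomology in negative degrees on $Y_l$, and the spectral sequence of the simplicial scheme gives the assertion for the term coming from $Y_\bullet$.

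By Bhatt's theorem \cite[Cor.~4.27]{Bh}, the Hodge-completed derived de Rham cohomology of a scheme of finite type over a field of characteristic $0$ is canonically isomorphic to Hartshorne's algebraic de Rham cohomology. Over $\C$ the latter is singular cohomology \cite[IV, Th.~1.1]{Ha}, which satisfies descent for proper hypercoverings \cite[5.3.5]{De}. It follows that the inverse system $(H^q(C_m)\otimes K)_m$ is essentially zero. Indeed, we may check this over $\C$, as in Lemma \ref{DB}. There $\RR\varprojlim_m$ of the relative complexes vanishes, and inverse systems of finite dimensional vector spaces satisfy the Mittag-Leffler condition.

We can thus fix $m$ such that $H^q(C_m)\to H^q(C_1)$ has torsion image. Let $p^b$ kill the torsion of $H^q(C_1)$ and of $H^{q+1}(C_m)$. If $c\in H^q(C_m\otimes^{\mathbb L}\Z/p^i)$, the exact sequence
\[ H^q(C_m)\lra H^q(C_m\otimes^{\mathbb L}\Z/p^i)\lra H^{q+1}(C_m)[p^i] \]
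shows that $p^bc$ comes from $H^q(C_m)$. Hence $p^{2b}c$ maps to zero in $H^q(C_1\otimes^{\mathbb L}\Z/p^i)$. In view of \eqref{factor}, we may take $a=2b$.
\end{proof}

\begin{rmk}
If $H^q(X_K,\sO)=0$, Lemma \ref{DB} in degree $q-1$ shows that $H^q(C_1)$ is torsion, and the last paragraph applies with $m=1$. Derived de Rham cohomology is therefore not needed for Theorem \ref{Main}, nor for the vanishing statement of Corollary \ref{Serre}.
\end{rmk}

\section{Compatibility of the trace morphisms with ghost components}\label{Trace}

The trace morphisms in the next proposition are those of \cite{BER}. Their compatibility with ghost components is recorded there only on cohomology sheaves of degree $0$, so we explain why it holds in all degrees.

\begin{prop}\label{Tau}
Let $f:U'\to U$ be a projective morphism between regular flat $R$-schemes of finite type, which is an alteration above each connected component of $U$. There exist an integer $r\geq 1$ and, for all $j$ and for each of the sheaves $\sF=\sW_n$ and $\sF=\sO/p^i$, homomorphisms $\tau:H^j(U',\sF)\to H^j(U,\sF)$ such that
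\[ \tau\circ f^*=r,\qquad g_i\circ\tau=\tau\circ g_i\quad(1\leq i\leq n). \]
\end{prop}

\begin{proof}
We may treat the components of $U$ separately, and then multiply the maps $\tau$ by integers to obtain a common $r$. So let $U$ be connected, and let $r$ be the generic degree of $f$. Write $f=\pi\circ\iota$, where $\pi:P=\PP^e_U\to U$ is the projection and $\iota$ is a closed immersion. As $U'$ and $P$ are regular, $\iota$ is a regular immersion of codimension $e$.

Denote by $W_n\Omega^e$ the top term of the relative de Rham--Witt complex of the reduction modulo $p$ of $P/U$, and put $\Omega=\Omega^e_{P/U}/p^n$. The constructions of \cite[4.4, Prop.~4.6, Def.~6.5, Prop.~7.5]{BER} provide morphisms and isomorphisms
\begin{align*}
\gamma_W&:\iota_*\sW_n\to W_n\Omega^e[e], & \Trp_W&:\RR\pi_*W_n\Omega^e[e]\xrightarrow{\ \sim\ }\sW_n,\\
\gamma_O&:\iota_*(\sO_{U'}/p^n)\to\Omega[e], & \Trp_O&:\RR\pi_*\Omega[e]\xrightarrow{\ \sim\ }\sO_U/p^n.
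\end{align*}
The trace morphisms are $\tau_W=\Trp_W\circ\RR\pi_*\gamma_W$ and $\tau_O=\Trp_O\circ\RR\pi_*\gamma_O$. The composition of each with $f^*$ is multiplication by $r$ \cite[Prop.~8.6]{BER}, and $\tau_W$ commutes with restriction of Witt vectors \cite[Prop.~7.7]{BER}. It is thus enough to prove that
\begin{equation}\label{compat}
g_n\circ\tau_W=\tau_O\circ\RR f_*(g_n)
\end{equation}
in the derived category of abelian sheaves on $U$.

Let $b:\Omega\to\sC$ be the quotient of $\Omega$ by the exact forms, and let $\widetilde F^n:W_n\Omega^e\to\sC$ be the morphism of \cite[Prop.~8.4]{BER}. We use three facts from \cite[\S 8]{BER}.
\begin{itemize}
\item[(i)] The map $R^e\pi_*(b)$ is an isomorphism \cite[Lemma 8.5]{BER}. As in the proof of that lemma, the direct image of $\sC$ under a power of the standard lift of the relative Frobenius of $P/U$ is quasi-coherent. Hence $R^j\pi_*\sC=0$ for $j>e$.
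\item[(ii)] On $R^e\pi_*W_n\Omega^e$ one has
$g_n\circ\Trp_W=\Trp_O\circ R^e\pi_*(b)^{-1}\circ R^e\pi_*(\widetilde F^n)$.
This is the right-hand square of \cite[(8.6.6)]{BER}.
\item[(iii)] In the derived category of abelian sheaves on $P$ one has
$\widetilde F^n[e]\circ\gamma_W=b[e]\circ\gamma_O\circ\iota_*(g_n)$.
This is the diagram of local cohomology complexes from which the central square of \cite[(8.6.6)]{BER} is deduced in the proof of \cite[Prop.~8.6]{BER}.
\end{itemize}
By (i), we can form the composition
\[ t:\ \RR\pi_*\sC[e]\lra R^e\pi_*\sC\xrightarrow{R^e\pi_*(b)^{-1}}R^e\pi_*\Omega\xrightarrow{\Trp_O}\sO_U/p^n. \]
We have $t\circ\RR\pi_*(b[e])=\Trp_O$ and, by (ii), $t\circ\RR\pi_*(\widetilde F^n[e])=g_n\circ\Trp_W$. Indeed, these are equalities of morphisms between complexes concentrated in degree $0$, so they can be checked on cohomology sheaves. Applying $\RR\pi_*$ to (iii) and composing with $t$ gives \eqref{compat}.
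\end{proof}

\section{Proof of the lifting theorem}\label{ProofLift}

We keep the hypotheses of Theorem \ref{Lift}. Let $U$ be the complement of $\Sigma$ in the regular locus of $X$, and put $U'=Y_0\times_XU$. Proposition \ref{Tau} applies to $f:U'\to U$, and provides $r$ and $\tau$.

Let $\sF$ be one of the sheaves $\sW_n$, $\sO/p^i$. It is supported on $X_k$, and $X_k\setminus U=\Sigma$. Therefore $H^q(X,U;\sF)=H^q_\Sigma(X,\sF)$. The morphisms $U'\to U\to X$ give an exact sequence
\begin{equation*}
H^{q-1}(U,U';\sF)\xrightarrow{\ \partial\ }H^q_\Sigma(X,\sF)\xrightarrow{\ \alpha\ }H^q(X,U';\sF)\xrightarrow{\ \beta\ }H^q(U,U';\sF),
\end{equation*}
in which $\partial$ factors through the natural map to $H^{q-1}(U,\sF)$. Let $\delta:H^{q-1}(U',\sF)\to H^q(X,U';\sF)$ be the boundary map of the pair $(X,U')$. Then $\beta\delta$ is the boundary map of the pair $(U,U')$.

\begin{lem}\label{Split}
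Let $E(\sF)$ be the kernel of $\tau:H^{q-1}(U',\sF)\to H^{q-1}(U,\sF)$. The kernel and the cokernel of
\[ \Phi:H^q_\Sigma(X,\sF)\oplus E(\sF)\lra H^q(X,U';\sF),\qquad(\zeta,\theta)\longmapsto\alpha\zeta+\delta\theta, \]
are killed by $r^2$.
\end{lem}

\begin{proof}
Since $\tau f^*=r$, the image of $H^j(U,U';\sF)\to H^j(U,\sF)$ is killed by $r$ for every $j$.

Let $c\in H^q(X,U';\sF)$. By this remark, $r\beta c=\beta\delta\theta_0$ for some $\theta_0\in H^{q-1}(U',\sF)$. The element $\theta=r\theta_0-f^*\tau\theta_0$ lies in $E(\sF)$. Since $\beta\delta f^*=0$, we have $\beta\delta\theta=r^2\beta c$. So $r^2c-\delta\theta$ is in the image of $\alpha$, and $r^2c$ is in the image of $\Phi$.

Now suppose that $\Phi(\zeta,\theta)=0$. Then $\beta\delta\theta=0$, so $\theta=f^*\eta$ for some $\eta\in H^{q-1}(U,\sF)$. We have $r\eta=\tau\theta=0$, whence $r\theta=0$ and $\alpha(r\zeta)=0$. Thus $r\zeta$ lies in the image of $\partial$, which is killed by $r$ by the initial remark. Hence $r^2\zeta=0$.
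\end{proof}

\subsection{}\textit{Proof of Theorem \ref{Lift}.}
Let $a$ be given by Proposition \ref{Bounded}. We show that $N=p^{a+1}r^4$ has the required property.

Let $\xi\in H^q(X,\sW_n)$ vanish on $Y_\bullet$, and lift it to $H^q(X,Y_\bullet;\sW_n)$. Multiply this lift by $p^a$, and take its image under
\[ H^q(X,Y_\bullet;\sW_n)\lra H^q(X,Y_0;\sW_n)\lra H^q(X,U';\sW_n). \]
We obtain a class $c\in H^q(X,U';\sW_n)$ which maps to $p^a\xi$, and which satisfies $g_i(c)=0$ for $1\leq i\leq n$.

By Lemma \ref{Split} we can write $r^2c=\Phi(\zeta,\theta)$. The class $\delta\theta$ maps to zero in $H^q(X,\sW_n)$, so $\zeta$ maps to $p^ar^2\xi$. Since $g_i$ commutes with $\tau$, the element $g_i(\theta)$ lies in $E(\sO/p^i)$, and
\[ \Phi\bigl(g_i(\zeta),g_i(\theta)\bigr)=r^2g_i(c)=0. \]
Lemma \ref{Split} for $\sF=\sO/p^i$ now gives $g_i(r^2\zeta)=0$ in $H^q_\Sigma(X,\sO/p^i)$, for all $i\leq n$. By Lemma \ref{Obstruction}, the class $pr^2\zeta$ lifts to $H^q_\Sigma(X,W_n\sO_X)$. The image of this lift in $H^q(X,\sW_n)$ is $N\xi$. \hfill$\Box$

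\medskip
Theorems \ref{Ineq} and \ref{Main} and Corollary \ref{Serre} are now established.

\begin{rmk}\label{Rational}
The regularity of $U$ was used only through Proposition \ref{Tau}. Suppose instead that $X$ is integral, that $U$ is a non-empty open subset with $X_k\setminus U=\Sigma$, and that there is a projective birational morphism $\rho:\widetilde U\to U$ with $\widetilde U$ regular and $\RR\rho_*\sO_{\widetilde U}=\sO_U$. Extend $\rho$ to a projective birational morphism onto $X$, and start the construction of Lemma \ref{Exist} with a semi-stable alteration of its source. Then $U'\to U$ factors through $\widetilde U$. By flatness and d\'evissage, $\rho^*$ is bijective on the cohomology of $\sO/p^i$ and of $\sW_n$. So Proposition \ref{Tau} for $U'\to\widetilde U$ supplies the maps $\tau$, and \eqref{ineq} holds for this $\Sigma$ as well. In particular, Theorem \ref{Main} remains true for an integral Cohen--Macaulay model which has such a resolution away from finitely many closed points.
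\end{rmk}

\section{Two examples}\label{Examples}

That some condition on the singularities is needed was already observed in \cite{EX}. The examples below violate the two halves of condition a) of Theorem \ref{Main} by the smallest possible amount. We fix $p$ and an integer $d\geq 2$, and we assume that $k$ is a sufficiently large finite field.

\subsection{}\label{Constr}
Let $S=\PP^d_R\times_R\PP^1_R$, with coordinates $x=(x_0:\ldots:x_d)$ and $y=(y_0:y_1)$, and let $z$ be a further variable of bidegree $(1,1)$. Let $T^0$ be the projective cone over the Segre embedding of $S$, with homogeneous coordinates $x_iy_j$ and $z$. The complement $T^*$ of its vertex is the total space of $\sO_S(1,1)$. The cone has two small resolutions, both smooth over $R$:
\begin{itemize}
\item[--] $T^+$, a $\PP^2$-bundle over $\PP^d_R$ with fibre coordinates $y_0,y_1,z$, in which $T^*=\{y\neq 0\}$;
\item[--] $T^-$, a $\PP^{d+1}$-bundle over $\PP^1_R$ with fibre coordinates $x_0,\ldots,x_d,z$, in which $T^*=\{x\neq 0\}$.
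\end{itemize}

Put $Q=x_0y_0+x_1y_1$. Choose forms $A(x)$ of degree $d+1$ and $B(x,y)$ of bidegree $(d+2,1)$, with coefficients in $R$, such that:
\begin{itemize}
\item[(1)] the hypersurface $E=\{A=0\}\subset\PP^d_k$ is smooth and has non-zero Hasse invariant;
\item[(2)] the subscheme $\{Q=A=B=0\}\subset S_k$ is smooth of codimension $3$.
\end{itemize}
The Hasse invariant is the coefficient of $(x_0\cdots x_d)^{p-1}$ in $A^{p-1}$. It is non-zero for $A=x_0\cdots x_d$, so (1) holds for general $A$. For general $A$, the scheme $\{Q=A=0\}\subset S_k$ is the blow-up of $E$ along the transversal intersection $E\cap\{x_0=x_1=0\}$, and is smooth. Then (2) holds for general $B$ by Bertini's theorem. So such forms exist once $k$ is large enough.

Let $X^+\subset T^+$, $X^-\subset T^-$ and $X^*\subset T^*$ be defined by the equations
\begin{equation}\label{eqs}
Q(x,y)=\varpi z,\qquad zA(x)+B(x,y)=0.
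\end{equation}
Setting $y=0$ shows that $X^+\setminus X^*=E$. Setting $x=0$ shows that $X^-\setminus X^*$ is a copy $C$ of $\PP^1_k$. Finally, let $\rho:X^+\to X^0$ be the Stein factorization of $X^+\to T^0$. It contracts $E$ to a $k$-rational point $v$, and is an isomorphism elsewhere.

\begin{prop}\label{Sharp}
The schemes $X^-$ and $X^0$ are normal, and are projective and flat over $R$. They have the same generic fibre, which is smooth of dimension $d$ and satisfies conditions {\rm b)} and {\rm c)} of Theorem \ref{Main}. Moreover:
\begin{itemize}
\item[(i)] $X^-$ is a local complete intersection, regular outside $C$. Its special fibre is smooth outside $C$, hence is normal if $d\geq 3$.
\item[(ii)] $X^0$ is regular outside $v$. It has depth $d$ at $v$, and $H^d_v(X^0,\sO)\simeq k$.
\item[(iii)] For $X=X^-$ and for $X=X^0$, the isocrystal $H^d(X_k,W\sO_\Q)$ has rank $1$ and slope $0$. For every finite extension $k'/k$, one has $|X(k')|\not\equiv 1\bmod p$.
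\end{itemize}
\end{prop}

\begin{proof}
The divisor $\{Q=0\}\subset S_k$ is smooth, and $X^*_k$ is the hypersurface $zA+B=0$ in a line bundle over it. Where $A\neq 0$, the equation can be solved for $z$. Where $A=B=0$, the form $z\,dA+dB$ is non-zero on $\{Q=0\}$ by (2). So $X^*_k$ is smooth of dimension $d$. The special fibres $X^\pm_k$ thus have pure codimension $2$ in $T^\pm_k$, and $X^\pm$ are flat local complete intersections over $R$, smooth at the points of $X^*_k$.

The regular subscheme $E\subset X^+$ has codimension $2$ and is defined by the two equations $y_0=y_1=0$. Hence $X^+$ is regular along $E$, and the ideal $\sI$ of $E$ satisfies $\sI/\sI^2\simeq\sO_E(1)^{\oplus 2}$. Being proper over $R$ and regular along its special fibre, $X^+$ is regular. This gives the smoothness of the generic fibre, the normality of $X^0$, and assertion (i). The normality of $X^-$ follows from Serre's criterion.

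Eliminating $z$ in \eqref{eqs} identifies the generic fibre with the hypersurface $QA+\varpi B=0$ of bidegree $(d+2,1)$ in $S_K$. The sheaf $\sO_{S_K}(-d-2,-1)$ has no cohomology, so $\RR\Gamma(X^*_K,\sO)=K$. This proves b) and c).

For (ii), note that $\sI^n/\sI^{n+1}\simeq\sO_E(n)^{\oplus(n+1)}$. For $j>0$ and $n\geq 0$ we have $H^j(E,\sO_E(n))=0$, except that $H^{d-1}(E,\sO_E)\simeq k$. The theorem on formal functions gives a distinguished triangle
\[ \sO_{X^0}\lra\RR\rho_*\sO_{X^+}\lra k(v)[1-d]\xrightarrow{+1}. \]
On the other hand,
\[ \mathrm{Ext}^j(\sI^n/\sI^{n+1},\sO_{X^+})\simeq H^{j-2}(E,\sO_E(-n-2))^{\oplus(n+1)} \]
vanishes for $j\leq d$. Hence $H^j_E(X^+,\sO)=\varinjlim_n\mathrm{Ext}^j(\sO/\sI^n,\sO)$ vanishes for $j\leq d$. Taking cohomology with supports in $v$ in the triangle, we find that $H^j_v(X^0,\sO)=0$ for $j<d$ and $H^d_v(X^0,\sO)\simeq k$.

For (iii), condition (1) implies that $H^{d-1}(E,W\sO_E)$ is free of rank $1$ over $W$ with bijective Frobenius, and that it is the only non-zero Witt vector cohomology group of $E$ in positive degree. By \eqref{zeta} it follows that $|E(k')|\not\equiv 1\bmod p$ for all $k'$. As $X^+$ is regular, we have $H^j(X^+_k,W\sO_\Q)=0$ for $j>0$, and $|X^+(k')|\equiv 1\bmod|k'|$. The schemes $C$ and $v$ have no higher Witt vector cohomology. The exact sequences for Witt vector cohomology with compact supports \cite[\S 2]{BBE} therefore give, for $X=X^-$ or $X^0$,
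\[ H^d(X_k,W\sO_\Q)\simeq H^d_c(X^*_k,W\sO_\Q)\simeq H^{d-1}(E,W\sO_\Q). \]
Finally,
\[ |X(k')|\equiv|X^+(k')|-|E(k')|+1\equiv 2-|E(k')|\mod|k'|, \]
which is not congruent to $1$ modulo $p$.
\end{proof}

Thus $X^-$ is Cohen--Macaulay and satisfies $(R_{d-1})$, while $X^0$ satisfies $(R_d)$ and $(S_d)$. For both, the conclusion of Corollary \ref{Serre} fails in degree $d$. For $X^0$, $\Sigma=\{v\}$ and $q=d$, inequality \eqref{ineq} reads $1\leq 0+1$, so the coefficient of the local cohomology term is optimal.

\end{document}
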